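\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cmll}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\SBV}{\mathsf{SBV}}
\newcommand{\Pom}{\mathsf{Pomset}}
\newcommand{\MLLx}{\mathsf{MLL}^{\circ}}
\newcommand{\B}{\mathcal B}
\newcommand{\cl}[1]{\langle#1\rangle}
\newcommand{\Lg}{\mathsf L}
\newcommand{\seq}{\triangleleft}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\ann}{\mathsf{ann}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\EXP}{\text{-}\mathbf{EXPTIME}}

\title{A Continuum of Logics Between BV and Pomset Logic:\\
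Sequent Systems on Partial Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we use finite partial orders as structural connectives to
construct logics between $\BV$ and pomset logic. Each set of such connectives
gives a sequent calculus for the ordinary formulas of $\BV$. We prove that all
these calculi enjoy cut-elimination and are conservative over multiplicative
linear logic with mix.

We then exhibit ordinary formulas which detect the presence of certain prime
connectives. It follows that our family contains continuum many logics, logics
of every Turing degree, and an infinite chain of decidable logics of strictly
increasing complexity. This answers a question of Nguy\~{\^e}n and
Stra{\ss}burger.
\end{abstract}

\tableofcontents

\section{Introduction}

Multiplicative linear logic with mix ($\MLLx$) has two well-known extensions by
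a self-dual connective $\seq$ for sequential composition: Retor\'e's
\emph{pomset logic} \cite{Ret}, defined by proof nets, and Guglielmi's $\BV$
\cite{Gug}, defined by deep inference. They were long believed to coincide,
until Nguy\~{\^e}n and Stra{\ss}burger \cite{NS} proved that $\BV$ is strictly
smaller. Provability is $\mathbf{NP}$-complete in $\BV$ \cite{Kah} and
$\Sigma^p_2$-complete in pomset logic \cite{NS}.

In the conclusion of \cite{NS}, the authors consider the logics which
(i)~are built from $\otimes$, $\seq$ and $\parr$, (ii)~are conservative over
$\MLLx$, and (iii)~admit cut-elimination. They ask whether $\BV$ and pomset
logic are the only two, or whether there is ``a hierarchy of such logics with
increasing proof complexity''. We know of no published answer.

Our starting point is that two binary connectives describe only the
series-parallel orders. These are the orders not containing the following one
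\cite{VTL}:
\[
a<c\qquad b<c\qquad b<d .
\]
Two lines of work provide the means to reason beyond this restriction.
The first treats graphs as syntax. Acclavio \cite{Acc} uses modular
decomposition to turn prime graphs into connectives, lets modules play the role
of subformulas, and obtains sequent calculi on graphs with ordinary
cut-elimination proofs. His systems are conservative over the logics they
extend, as are the deep inference extensions of $\BV$ to graphs in \cite{AHMS}.

The second line puts an order on the formulas of a sequent \cite{Ret,dG}. One of
Retor\'e's ordered calculi, taken with cut, proves exactly the theorems of $\BV$
\cite{NS}, and Slavnov \cite{Sla} gives a decorated calculus for pomset logic.
The work closest to our calculi is by Atkey and Kokke \cite{AK}, who prove
cut-elimination for $\BV$ through the Chu construction. Our right rule for
$\parr$ is a syntactic form of that construction (see also \cite{Shu}).

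\paragraph{Main contributions}
We take the idea of prime graphs as connectives from \cite{Acc}, apply it to
partial orders, and make the set $\B$ of available connectives a parameter. The
new connectives occur only in the structure of sequents. Thus the resulting
logic $\Lg(\B)$ is a set of ordinary formulas. We prove that it always satisfies
(i)--(iii), that it lies between $\BV$ and pomset logic, and that
$\Lg(\varnothing)=\BV$.

We then show that adding connectives to these calculi is \emph{not}
conservative. For each $n\geq3$ we give a formula $F_n$ whose proofs must pass
through a prime order encoding a cycle of length $2n$. As in Jankov's
construction of a continuum of superintuitionistic logics \cite{Jan}, these
formulas are independent. We obtain an order-embedding of the subsets of
$\{3,4,\dots\}$ into the logics satisfying (i)--(iii), and from it a hierarchy
of increasing complexity.

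\paragraph{Outline of the paper}
In Section~\ref{sec:orders} we recall the two logics and introduce orders as
connectives. In Section~\ref{sec:calculi} we define the calculi and prove their
properties. In Section~\ref{sec:detect} we study the formulas $F_n$, and in
Section~\ref{sec:hier} we derive the hierarchy. Section~\ref{sec:conc} lists
some remaining questions.

\section{From Formulas To Partial Orders}\label{sec:orders}

In this section we fix the notation and state the results we take from the
literature.

\subsection{BV and Pomset Logic}

\begin{definition}
\emph{Formulas} are generated from propositional variables $a$ by
\[
\phi,\psi::=\circ\mid a\mid a^\perp\mid
\phi\otimes\psi\mid\phi\seq\psi\mid\phi\parr\psi .
\]
The formulas $a$ and $a^\perp$ are \emph{literals}. Negation is the involution
with $\circ^\perp=\circ$, $(\phi\otimes\psi)^\perp=\phi^\perp\parr\psi^\perp$
and $(\phi\seq\psi)^\perp=\phi^\perp\seq\psi^\perp$. We write
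$\phi\multimap\psi$ for $\phi^\perp\parr\psi$. The congruence $\equiv$ makes the
three connectives associative with unit $\circ$, and makes $\otimes$ and $\parr$
commutative.

The logic $\BV$ consists of the formulas obtained from $\circ$ by the following
rewritings, applied in any context modulo $\equiv$:
\begin{gather*}
\mathsf{ai}{\downarrow}:\ \circ\to a\parr a^\perp
\qquad
\mathsf s:\ \phi\otimes(\psi\parr\chi)\to(\phi\otimes\psi)\parr\chi\\
\mathsf q{\downarrow}:\ (\phi\parr\psi)\seq(\chi\parr\omega)\to
(\phi\seq\chi)\parr(\psi\seq\omega).
\end{gather*}
The system $\SBV$ also has the contrapositives $\mathsf{ai}{\uparrow}$ and
$\mathsf q{\uparrow}$ of $\mathsf{ai}{\downarrow}$ and $\mathsf q{\downarrow}$.
\end{definition}

\begin{definition}
For literal occurrences $x,y$ of a formula, we have an \emph{arc} $x\to y$ if
their least common ancestor is a $\otimes$, or is a $\seq$ with $x$ on its left.
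A \emph{linking} partitions the occurrences into pairs of dual literals. An
\emph{alternating cycle} is a list of distinct occurrences
$x_1,y_1,\dots,x_k,y_k$, with $k\ge1$, such that $x_i\to y_i$ and $y_i$ is
linked to $x_{i+1}$ (indices modulo $k$). It is \emph{chordless} if there is no
arc between $\{x_i,y_i\}$ and $\{x_j,y_j\}$ for $i\neq j$.

The logic $\Pom$ consists of the formulas having a linking without chordless
alternating cycles (see \cite{NS}).
\end{definition}

\begin{theorem}[\cite{Gug,Ret,NS}]\label{thm:known}
A formula $\phi$ rewrites to $\psi$ in $\SBV$ iff $\phi\multimap\psi\in\BV$.
Both $\BV$ and $\Pom$ are conservative extensions of $\MLLx$.
\end{theorem}

\subsection{Partial Orders as Connectives}

All posets are finite and taken up to isomorphism. A poset \emph{contains}
another one if it has it as an induced subposet. The following notions are
adapted from \cite{Acc}.

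\begin{definition}
Let $P$ be a poset with points $p_1,\dots,p_k$, and let
$\Gamma_1,\dots,\Gamma_k$ be possibly empty posets. Their \emph{composition via}
$P$ is their disjoint union, in which in addition all of $\Gamma_i$ is below all
of $\Gamma_j$ whenever $p_i<p_j$. We say that $\Gamma_i$ is \emph{placed at}
$p_i$. We write $\Gamma,\Delta$ and $\Gamma;\Delta$ for the compositions via the
two-point antichain and the two-point chain.

A \emph{module} is a set of points such that each outside point is below all of
them, above all of them, or incomparable to all of them. A poset with at least
two points is \emph{prime} if each of its proper modules has at most one point.

A \emph{base} $\B$ is any set of posets. We denote by $\cl\B$ the least class
which includes the empty and the one-point posets and is closed under comma,
semicolon, and composition via members of $\B$.
\end{definition}

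The class $\cl\B$ is closed under replacing a point by a member of $\cl\B$, and
hence under deleting points. The class $\cl\varnothing$ consists of the
series-parallel orders.

\begin{lemma}\label{lem:prime}
A prime poset in $\cl\B$ with at least three points is contained in a member
of~$\B$.
\end{lemma}
\begin{proof}
Consider the outermost composition in a shortest expression for the poset. Its
factors are proper modules, so each has at most one point. Since there are at
least three points, this composition is via a member of $\B$.
\end{proof}

We write $\Gamma\sqsubseteq\Gamma'$ if the two posets have the same points and
the order of $\Gamma$ is included in that of $\Gamma'$.

\begin{theorem}[\cite{Gis,BGR}]\label{thm:sp}
If $\Gamma\sqsubseteq\Gamma'$ are series-parallel, then $\Gamma'$ is obtained
from $\Gamma$ by repeatedly replacing a module
$(\Gamma_1;\Gamma_2),(\Delta_1;\Delta_2)$ with
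$(\Gamma_1,\Delta_1);(\Gamma_2,\Delta_2)$, where the factors may be empty.
\end{theorem}

\section{Sequent Calculi Operating on Partial Orders}\label{sec:calculi}

In this section we fix an arbitrary base $\B$ and associate a logic to it.

\begin{definition}
An \emph{antecedent} is a poset in $\cl\B$ with points labeled by formulas. A
\emph{context} $\Gamma[\ ]$ is an antecedent with one additional unlabeled
point, its underlying poset again being in $\cl\B$. We write $\Gamma[\Delta]$
for the result of placing $\Delta$ at that point.

A \emph{sequent} $\Gamma\vdash\chi$ consists of an antecedent and a formula. Its
proofs are built with the rules in Figure~\ref{fig:rules}. We also write
$\Gamma\vdash\chi$ to say that the sequent is provable, and we let
\[
\Lg(\B)=\{\phi\mid\varnothing\vdash\phi\}.
\]
We count $\ann$ as a left rule. The \emph{main premise} of a left rule or of
$\ord$ is the one with succedent $\chi$.
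\end{definition}

\begin{figure}[t]
\begin{gather*}
\frac{}{\ell\vdash\ell}\,\ax\qquad
\frac{\Gamma[\varnothing]\vdash\chi}{\Gamma[\ell,\ell^\perp]\vdash\chi}\,\ann
\qquad
\frac{\Gamma'\vdash\chi}{\Gamma\vdash\chi}\,\ord\ \ (\Gamma\sqsubseteq\Gamma')
\\[8pt]
\frac{\Gamma[\varnothing]\vdash\chi}{\Gamma[\circ]\vdash\chi}\,\circ_L\qquad
\frac{\Gamma[\phi,\psi]\vdash\chi}{\Gamma[\phi\otimes\psi]\vdash\chi}\,\otimes_L
\qquad
\frac{\Gamma[\phi;\psi]\vdash\chi}{\Gamma[\phi\seq\psi]\vdash\chi}\,\seq_L
\\[8pt]
\frac{}{\varnothing\vdash\circ}\,\circ_R\qquad
\frac{\Gamma\vdash\phi\quad\Delta\vdash\psi}
{\Gamma,\Delta\vdash\phi\otimes\psi}\,\otimes_R\qquad
\frac{\Gamma\vdash\phi\quad\Delta\vdash\psi}
{\Gamma;\Delta\vdash\phi\seq\psi}\,\seq_R
\\[8pt]
\frac{\Lambda\vdash\phi_i^\perp\quad\Gamma[\phi_j]\vdash\chi}
{\Gamma[\Lambda,\phi_1\parr\phi_2]\vdash\chi}\,\parr_L\qquad
\frac{\Gamma,\phi_1^\perp\vdash\phi_2\quad\Gamma,\phi_2^\perp\vdash\phi_1}
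{\Gamma\vdash\phi_1\parr\phi_2}\,\parr_R
\end{gather*}
\caption{Sequent rules. Here $\ell$ is a literal, $\{i,j\}=\{1,2\}$, and all
antecedents are in $\cl\B$.}
\label{fig:rules}
\end{figure}

\begin{observation}[Reading the rules]
The comma stands for $\otimes$ and the semicolon for $\seq$. In the search for a
proof of a formula, only $\ord$ can introduce a connective from $\B$. The two
premises of $\parr_R$ serve to reduce cuts against the two forms of $\parr_L$.
The left rules act on modules at any depth, so there is no conflict with Tiu's
theorem that $\BV$ has no shallow system \cite{Tiu}.
\end{observation}

\subsection{Properties of the Calculi}

\begin{theorem}[Cut-elimination]\label{thm:cut}
If $\Delta\vdash\phi$ and $\Gamma[\phi]\vdash\chi$, then
$\Gamma[\Delta]\vdash\chi$.
\end{theorem}
\begin{proof}
We use induction on the size of $\phi$, which equals that of $\phi^\perp$, and
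then on the sum of the heights of the two proofs. All antecedents below are in
$\cl\B$, since they arise by replacing points with antecedents.
\begin{itemize}
\item If the first proof is an $\ax$, the second proof is the one required.
\item If the first proof ends with a left rule or $\ord$, we cut its main
premise and apply the same rule inside $\Gamma[\ ]$. For $\ord$ we use that
$\Delta\sqsubseteq\Delta'$ implies $\Gamma[\Delta]\sqsubseteq\Gamma[\Delta']$.
\item Otherwise the first proof ends with a right rule, so $\phi$ is not a
literal. Suppose $\phi$ is not principal in the last rule of the second proof.
Then it is a point of one premise of that rule, or of both in the case of
$\parr_R$. We cut there and reapply the rule. This is possible because replacing
a non-principal point by $\Delta$ throughout a rule instance gives an instance
of the same rule.
\item Suppose $\phi$ is principal in both proofs. For $\circ$ we take the
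premise of $\circ_L$. For $\otimes$ and $\seq$ we cut on the two immediate
subformulas. For $\phi_1\parr\phi_2$ we have $\Delta,\phi_i^\perp\vdash\phi_j$
from the first proof, and $\Lambda\vdash\phi_i^\perp$ and
$\Gamma'[\phi_j]\vdash\chi$ from the second. Cuts on $\phi_i^\perp$ and $\phi_j$
give $\Gamma'[\Lambda,\Delta]\vdash\chi$, as required.\qedhere
\end{itemize}
\end{proof}

\begin{notation}
We write $\Delta\red\Delta'$ if $\Gamma[\Delta']\vdash\chi$ implies
$\Gamma[\Delta]\vdash\chi$ for all $\Gamma[\ ]$ and $\chi$. This relation is
transitive and preserved by contexts. It holds in each of the following cases:
\begin{itemize}
\item $\Delta\sqsubseteq\Delta'$ are antecedents;
\item $\Delta'$ results from \emph{unfolding} a formula of $\Delta$ by
$\circ_L$, $\otimes_L$ or $\seq_L$;
\item $\Delta'$ is a formula with $\Delta\vdash\Delta'$, by
Theorem~\ref{thm:cut}.
\end{itemize}
\end{notation}

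\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For every $\phi$ we have $\phi\vdash\phi$ and
$\phi,\phi^\perp\red\varnothing$.
\item For any bracketing, $\Gamma\vdash\phi_1\parr\cdots\parr\phi_k$ iff
$\Gamma,(\phi_j^\perp)_{j\neq i}\vdash\phi_i$ for every $i$.
\item $(\phi_1\parr\cdots\parr\phi_k),(\phi_j^\perp)_{j\ne i}\red\phi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first item by induction on size. Literals and the unit are
immediate. The identities for $\otimes$ and $\seq$ use the left and right rules.
For $\parr$, the rule $\parr_L$ gives the two sequents
$(\phi_1\parr\phi_2),\phi_i^\perp\vdash\phi_j$, and we apply $\parr_R$. Moreover,
\begin{align*}
(\phi\otimes\psi),(\phi^\perp\parr\psi^\perp)&\red\psi,\psi^\perp
\red\varnothing,\\
(\phi\seq\psi),(\phi^\perp\seq\psi^\perp)&\red
(\phi,\phi^\perp);(\psi,\psi^\perp)\red\varnothing.
\end{align*}
Cutting against $(\phi_1\parr\phi_2),\phi_i^\perp\vdash\phi_j$ shows that
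$\parr_R$ is invertible. Cutting against $\phi,\psi\vdash\phi\otimes\psi$ shows
that $\otimes_L$ is invertible. The second item follows by induction on $k$.
Applying it to an identity gives the third.
\end{proof}

\begin{proposition}\label{prop:logic}
The set $\Lg(\B)$ includes $\BV$ and is closed under substitution. If
$\phi\multimap\psi$ and $\zeta[\phi]$ belong to it, where $\zeta[\ ]$ is a
formula with a hole, then so does $\zeta[\psi]$.
\end{proposition}
\begin{proof}
Substitution preserves all rules except $\ax$ and $\ann$, whose images are
admissible by Lemma~\ref{lem:basic}.

Write $\phi\preceq\psi$ if $\phi\vdash\psi$ and $\psi^\perp\vdash\phi^\perp$.
This is a preorder, and it holds iff $\phi\multimap\psi\in\Lg(\B)$. If
$\phi\preceq\psi$, the left and right rules give $\phi*\chi\vdash\psi*\chi$ and
$\chi*\phi\vdash\chi*\psi$ for each connective $*$. The same applies to
$\psi^\perp\preceq\phi^\perp$. Hence $\preceq$ is preserved by formula contexts,
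and the last claim follows by a cut.

It remains to show that $\preceq$ includes the equations and rules of $\BV$. The
equations are closed under negation, so it suffices that their two sides entail
each other. For $\otimes$ and $\seq$ this follows by unfolding. Associativity
and commutativity of $\parr$ follow from Lemma~\ref{lem:basic}(2). Finally,
$\phi\parr\circ\vdash\phi$ by $\parr_L$, and $\phi\vdash\phi\parr\circ$ by
$\parr_R$.

For $\mathsf{ai}{\downarrow}$ we have $\circ\vdash a\parr a^\perp$ and
$a^\perp\otimes a\vdash\circ$. For $\mathsf s$, the two sequents
\[
\phi,(\psi\parr\chi),\chi^\perp\vdash\phi\otimes\psi
\qquad\text{and}\qquad
\phi,(\psi\parr\chi),(\phi^\perp\parr\psi^\perp)\vdash\chi
\]
follow by $\parr_L$. The contrapositive of $\mathsf s$ is an instance of
$\mathsf s$ modulo $\equiv$. For $\mathsf q{\downarrow}$ we have
\[
\big((\phi\parr\psi);(\chi\parr\omega)\big),(\phi^\perp;\chi^\perp)
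\sqsubseteq
\big((\phi\parr\psi),\phi^\perp\big);\big((\chi\parr\omega),\chi^\perp\big)
\red\psi;\omega,
\]
and symmetrically for the other premise of $\parr_R$. Its contrapositive follows
by unfolding, one $\ord$, and right rules.
\end{proof}

In particular $\Lg(\B)$ is closed under modus ponens. It is also closed under the
cut rule of deep inference, since $\phi\otimes\phi^\perp\preceq\circ$.

\begin{proposition}\label{prop:BV}
$\Lg(\varnothing)=\BV$.
\end{proposition}
\begin{proof}
A series-parallel antecedent determines a formula modulo $\equiv$. We show by
induction on proofs that $\Gamma\vdash\chi$ implies that this formula rewrites
to $\chi$ in $\SBV$. The rule $\ann$ is $\mathsf{ai}{\uparrow}$, and $\ord$ is a
sequence of $\mathsf q{\uparrow}$ by Theorem~\ref{thm:sp}. For $\parr_L$, the
formula $\phi_i^\perp\otimes(\phi_1\parr\phi_2)$ rewrites to $\phi_j$ by
Theorem~\ref{thm:known}. The same theorem handles $\parr_R$, whose premises and
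conclusion express the same implication modulo $\equiv$. The other cases are
immediate. Thus $\Lg(\varnothing)\subseteq\BV$, and
Proposition~\ref{prop:logic} gives the converse.
\end{proof}

\subsection{Soundness with Respect to Pomset Logic}

We use the three-valued tables underlying the coherence semantics of pomset
logic \cite{Ret}.

\begin{definition}
A \emph{valuation} assigns values in $\{-1,0,1\}$ to the variables. Negation
changes the sign. The unit has value $0$, which is neutral for all connectives.
On nonzero arguments, $\otimes$ is the minimum, $\parr$ is the maximum, and
$\seq$ returns its left argument.

The value of an antecedent is $0$ if all its points have value $0$. Otherwise,
consider the points which are minimal among those of nonzero value, and take the
least of their values.
\end{definition}

\begin{lemma}\label{lem:val}
If $\Gamma\vdash\chi$, then under every valuation the value of $\Gamma$ is at
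most that of $\chi$. This remains true if the second premise of $\parr_R$ is
dropped.
\end{lemma}
\begin{proof}
By definition, the value of $\Gamma[\Delta]$ depends on $\Delta$ only through
its value, and comma and semicolon evaluate as $\otimes$ and $\seq$. An
antecedent has value $1$ iff it has a point of value $1$ and every point of
value $-1$ lies above such a point. Hence its value cannot decrease when we
raise the value of a point or add order.

We also have $p\otimes(-p)\le0$, and
\[
r\otimes(-p)\le q\quad\text{iff}\quad r\le p\parr q .
\]
Indeed, for $p=0$ both sides say $r\le q$. For $p=1$ both are true. For $p=-1$
both say that $r=-1$ or $q=1$. The equivalence justifies $\parr_L$ and the
one-premise form of $\parr_R$. The preceding remarks justify the other rules.
\end{proof}

\begin{theorem}\label{thm:between}
$\BV\subseteq\Lg(\B)\subseteq\Pom$. Hence $\Lg(\B)$ is conservative over
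$\MLLx$.
\end{theorem}
\begin{proof}
Take a proof of $\varnothing\vdash\phi$ and erase the second premise of every
$\parr_R$, together with its proof. The remaining tree neither copies nor
discards literals. Thus each literal occurrence of $\phi$ is traced to one
instance of $\ax$ or $\ann$, which pairs it with a dual occurrence. This defines
a linking. Rename the variables throughout the tree so that distinct links have
distinct variables. By Lemma~\ref{lem:val}, the renamed formula never has value
$-1$.

Suppose that $x_1,y_1,\dots,x_k,y_k$ is a chordless alternating cycle. Give each
$x_i$ the value $-1$, each $y_i$ the value $1$, and all other literals the value
$0$. This is a valuation, because the cycle is a union of links. Replace the
literals of value $0$ by $\circ$. As there are no chords, the result is
equivalent to a $\parr$ of formulas $x_i\otimes y_i$ or $x_i\seq y_i$. Its value
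is $-1$, a contradiction.

The other claims follow from Proposition~\ref{prop:logic} and
Theorem~\ref{thm:known}.
\end{proof}

\section{Formulas Detecting Prime Connectives}\label{sec:detect}

In this section we construct the formulas separating our logics. For $n\ge3$,
consider a cycle of length $2n$, with vertex classes $U$ and $W$ and edge set
$E$. The letters $u$, $w$ and $v$ range over $U$, $W$ and $U\cup W$
respectively.

\subsection{A Family of Prime Orders}

\begin{definition}
An \emph{$n$-drum} is a poset on $U\cup E\cup W$ in which $u<e<w$ for each edge
$e=uw$, and every other strict inequality goes from $U$ to $W$.

The poset $P_n$ has the points of $U\cup E\cup W$ and three further points
$s,t,s'$. Its order is generated by
\[
u<e<w\ \ (e=uw),\qquad s<e<s'\ \ (e\in E),\qquad s<t<s' .
\]
The poset $Q$ has nine points, and its order is generated by
\[
\begin{gathered}
\alpha<\beta,\quad \alpha<\gamma,\quad \delta<\gamma,\quad
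\alpha<\eta,\quad \delta<\eta,\\
\beta'<\alpha',\quad \gamma'<\alpha',\quad \gamma'<\delta',\quad
\eta<\alpha',\quad \eta<\delta',\\
\beta<\beta',\quad\beta<\gamma',\quad\gamma<\beta',\quad\gamma<\gamma'.
\end{gathered}
\]
\end{definition}

\begin{lemma}\label{lem:drum}
Every drum is prime. The poset $Q$ contains no drum, and $P_n$ contains no
$m$-drum with $m\ne n$.
\end{lemma}
\begin{proof}
Let $M$ be a module of a drum with at least two points. Edges are pairwise
incomparable, and a vertex is comparable with exactly its own two edges.
Therefore:
\begin{enumerate}
\item[(a)] if $M$ has a vertex $v$ and some edge, then it has both edges at $v$;
\item[(b)] if $M$ has two vertices, then it has every edge incident with exactly
one of them;
\item[(c)] if $M$ has two edges, then it has every vertex incident with exactly
one of them.
\end{enumerate}
By (a) and (b), $M$ has two edges. By (c) and then (a), it has a third one. No
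vertex is incident with three edges, so by (c) it has both endpoints of each of
its edges. By (a) and the connectedness of the cycle, $M$ is the whole drum.

A drum has at least twelve points, so $Q$ contains none. Suppose that $P_n$
contains an $m$-drum. Each point of the drum lies on a chain of three points, and
$P_n$ has no longer chain. Thus the three levels of the drum lie in
$U\cup\{s\}$, $E\cup\{t\}$ and $W\cup\{s'\}$ respectively. The points $s$ and
$s'$ are comparable with the whole middle level, so they are not in the drum.
Hence $t$ is not in it either. A cycle of length $2m$ is then a subgraph of a
cycle of length $2n$, which forces $m=n$.
\end{proof}

\subsection{The Formulas $F_n$}

\begin{definition}
We use variables $v$ and $z_v$ for each vertex, $x_e$ for each edge, and $h_{ve}$
and $c_{ve}$ for each vertex $v$ and edge $e$ at $v$. If $e,f$ are the edges at
$v$, let $H_v=h_{ve}\otimes h_{vf}$ and $C_v=c_{ve}\otimes c_{vf}$. With $e=uw$
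in the first line, define
\begin{align*}
K_e&=h_{ue}\seq(x_e\seq h_{we}) &
V_e&=x_e\multimap(c_{ue}\seq c_{we})\\
M_u&=H_u\multimap(z_u\seq u) &
M_w&=H_w\multimap(w\seq z_w)\\
T_U&=\textstyle\bigotimes_u(u\seq C_u) &
T_W&=\textstyle\bigotimes_w(C_w\seq w)\\
Z_U&=\textstyle\bigotimes_u z_u &
Z_W&=\textstyle\bigotimes_w z_w
\end{align*}
and
\[
T=T_U\seq T_W,\qquad
X=\Big(\bigotimes_eV_e\Big)\multimap T,\qquad
Y=Z_U\seq(X\seq Z_W).
\]
Finally, let
\[
F_n=\Big(\bigotimes_eK_e\otimes\bigotimes_vM_v\Big)\multimap Y .
\]
We denote by $\Sigma$ the antichain of all the formulas $K_e$ and $M_v$.
\end{definition}

Intuitively, using the implications $M_v$ glues the chains $K_e$ into a drum.
The implications $V_e$ split each edge in two, after which the order can be
extended to the series-parallel order $T$. However, the $V_e$ become available
only after $Y$ has been decomposed, and the variables $z_v$ force the drum to be
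complete by then.

By Lemma~\ref{lem:basic}(2), $F_n\in\Lg(\B)$ iff the following sequents are
provable, for all edges $e$ and vertices $v$:
\begin{align}
\Sigma&\vdash Y,\label{s:Y}\\
(\Sigma-K_e),Y^\perp&\vdash K_e^\perp,\label{s:K}\\
(\Sigma-M_v),Y^\perp&\vdash M_v^\perp.\label{s:M}
\end{align}

\begin{lemma}\label{lem:lower}
If $F_n\in\Lg(\B)$, then some member of $\B$ contains an $n$-drum.
\end{lemma}
\begin{proof}
The \emph{count} of a variable $a$ is the number of occurrences of $a$ minus that
of $a^\perp$. By induction on proofs, it is the same on both sides of a provable
sequent. In particular, every variable has count $0$ in the material erased when
passing to the main premise of $\ann$ or $\parr_L$.

Follow the main premises in a proof of \eqref{s:Y} up to the rule $\seq_R$. Do
the same in its premise with succedent $X\seq Z_W$. Left rules and $\ord$ can be
applied in any context. So we obtain a sequence of these rules, read upwards,
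leading from $\Sigma$ to an antecedent $\Delta_1;\Delta;\Delta_2$ with
\[
\Delta_1\vdash Z_U,\qquad\Delta\vdash X,\qquad\Delta_2\vdash Z_W .
\]
Along this sequence, order between surviving occurrences is never lost. We show
that $\Delta$ is an $n$-drum.

\emph{The required inequalities hold.}
Call the variables $v$, $z_v$ and $x_e$ \emph{external}. Each occurs exactly
once in $\Sigma$, so none is erased. By their counts, all $v$ and $x_e$ end in
$\Delta$, all $z_u$ in $\Delta_1$, and all $z_w$ in $\Delta_2$.

Since $z_u$ and $u$ are separated, $M_u$ is principal in a $\parr_L$ of the
sequence. This rule cannot erase $z_u\seq u$. Hence it replaces a module
$\Lambda,M_u$ by $z_u\seq u$, where $\Lambda\vdash H_u$ and $\Lambda$ has no
external variable. Let $e$ be an edge at $u$. By its count, the occurrence of
$h_{ue}$ from $K_e$ is in $\Lambda$, whereas $x_e$ is outside the module. The
point holding $x_e$ is above $h_{ue}$, and therefore above the whole module.
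Thus $u<x_e$ in $\Delta$. Symmetrically, $x_e<w$ whenever $e$ is an edge at $w$.

All occurrences of the variables $h_{ve}$ are erased by these rules. So the
points of $\Delta$ are exactly the variables $v$ and $x_e$.

\emph{No forbidden inequality holds.}
By Lemma~\ref{lem:basic}(2) we have $\Delta,(V_e)_{e\in E}\vdash T$. Let $p<q$
in $\Delta$. If $p$ is a vertex let $\hat p=p$, and if $p=x_e$ with $e=uw$ let
$\hat p=c_{we}$. If $q$ is a vertex let $\hat q=q$, and if $q=x_e$ with $e=uw$
let $\hat q=c_{ue}$.

Give $p,\hat p$ the value $1$, give $q,\hat q$ the value $-1$, and give all
other variables the value $0$. Then $\Delta$ has value $1$, and each $V_e$ has
value $0$ or $1$. By Lemma~\ref{lem:val}, $T$ has value $1$. So $\hat p$ and
$\hat q$ meet at a $\seq$ of $T$, with $\hat p$ on the left. By inspection of
$T$, the pair $(\hat p,\hat q)$ is of the form $(u,c_{ue})$, $(c_{we},w)$ or
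$(u,w)$. These correspond to the inequalities allowed in a drum.

Thus $\cl\B$ has an $n$-drum among its members. We conclude by
Lemmas~\ref{lem:prime} and~\ref{lem:drum}.
\end{proof}

\begin{lemma}\label{lem:upper}
If $P_n$ and $Q$ belong to $\B$, then $F_n\in\Lg(\B)$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:basic} throughout. By \emph{firing} we mean one of the
steps
\begin{gather*}
h_{ue},h_{uf},M_u\red z_u;u\qquad\quad
h_{we},h_{wf},M_w\red w;z_w\\
x_e,V_e\red c_{ue};c_{we}.
\end{gather*}

\emph{The sequent \eqref{s:Y}.}
Unfold the $K_e$. By $\ord$, pass to the composition via $P_n$ with
$h_{ve},h_{vf},M_v$ at $v$, with $x_e$ at $e$, and with nothing at $s,t,s'$.
Fire at every vertex. Another $\ord$ gives $(z_u)_u;D;(z_w)_w$, where $D$ is
$P_n-\{s,t,s'\}$ labeled by the variables $v$ and $x_e$. By the right rules it
remains to prove $D\vdash X$. This amounts to the sequents
\begin{align}
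D,(V_e)_{e\in E}&\vdash T,\label{s:T}\\
D,(V_{e'})_{e'\ne e},T^\perp&\vdash V_e^\perp\qquad(e\in E).\label{s:V}
\end{align}
For \eqref{s:T}, place each $V_e$ beside $x_e$ by $\ord$, and fire. The
resulting order is included in the complete unfolding of $T$, so we conclude by
$\ord$ and the right rules.

\emph{The sequents \eqref{s:K}, \eqref{s:M} and \eqref{s:V}.}
We treat these together, in three steps. In \eqref{s:K} and \eqref{s:V}, let
$e=u_0w_0$, and let $f$ and $g$ be the other edges at $u_0$ and $w_0$. In
\eqref{s:M} we may assume that $v=u_0\in U$, since the construction is symmetric
under reversing the order and exchanging $U$ with $W$. In this case, let $e$ and
$f$ be the edges at $u_0$.

\emph{Step 1.}
Unfold all the formulas $K_{e'}$ present, and unfold $Y^\perp$, if present, to
$Z_U^\perp;((V_{e'})_{e'\in E},T^\perp);Z_W^\perp$. By $\ord$, pass to the
composition via $P_n$ in which the formulas present are placed as follows:
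\begin{itemize}
\item $v$, $M_v$ and the $h_{ve'}$ form an antichain at $v$;
\item $x_{e'}$ and $V_{e'}$ form an antichain at $e'$;
\item $Z_U^\perp$, $T^\perp$ and $Z_W^\perp$ are at $s$, $t$ and $s'$.
\end{itemize}
We call the places with an entry in the following table \emph{exceptional}. The
entry is their content.
\[
\begin{array}{c|ccc}
 & u_0 & e & w_0\\\hline
\eqref{s:K} & h_{u_0f},M_{u_0} & V_e & h_{w_0g},M_{w_0}\\
\eqref{s:M} & h_{u_0e},h_{u_0f} & & \\
\eqref{s:V} & u_0 & x_e & w_0
\end{array}
\]
Fire at every non-exceptional edge. In \eqref{s:K} and \eqref{s:M}, also fire at
every non-exceptional vertex. Unfold $T^\perp$ to $T_U^\perp;T_W^\perp$.

\emph{Step 2.}
Regroup the points into a composition via $Q$, with the following factors:
\begin{itemize}
\item $\alpha$ is the antichain of $Z_U^\perp$ and the $z_u$ with $u$
non-exceptional, and is empty in \eqref{s:V};
\item $\beta$ is the comma of $T_U^\perp$ and of the orders
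$u;(c_{ue'},c_{ue''})$, where $u$ is non-exceptional with edges $e',e''$;
\item $\gamma$ is the antichain of the points $c_{ue'}$ with $u$ exceptional;
\item $\delta$ is the content of the exceptional vertex in $U$;
\item $\eta$ is the content of the exceptional edge.
\end{itemize}
The primed factors are defined symmetrically for $W$. In \eqref{s:M}, the
factors $\eta$, $\gamma'$ and $\delta'$ are empty.

To see that this is an instance of $\ord$, note that the order after Step~1 is
generated by the following inequalities and their mirror images:
\begin{itemize}
\item $z_u<u$, which goes from $\alpha$ to $\beta$;
\item $u<c_{ue'}$ with $u$ non-exceptional, which lies inside $\beta$;
\item those from the content of $u_0$ to $\gamma$ and $\eta$;
\item those from $Z_U^\perp$ to $T_U^\perp$, to the $c_{ue'}$ and to $\eta$,
which go from $\alpha$ to $\beta$, $\gamma$ or $\eta$;
\item $c_{ue'}<c_{we'}$ and $T_U^\perp<T_W^\perp$, which go from $\beta$ or
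$\gamma$ to $\beta'$ or $\gamma'$.
\end{itemize}
All of them hold in the composition via $Q$.

\emph{Step 3.}
By Lemma~\ref{lem:basic}(3), we have $\beta\red u_0^\perp;C_{u_0}^\perp$, and
$\alpha\red z_{u_0}^\perp$ unless $\alpha$ is empty. The mirror statements hold
in \eqref{s:K} and \eqref{s:V}. In \eqref{s:M} we have instead
$\alpha'\red\varnothing$ and $\beta'\red\varnothing$. After these steps, one
$\ord$ leads to the series-parallel antecedent $\Gamma_1;\Gamma_2;\Gamma_3$ with
\begin{align*}
\Gamma_1&=\delta,(z_{u_0}^\perp;u_0^\perp),\\
\Gamma_2&=\eta,\big((\gamma,C_{u_0}^\perp);(\gamma',C_{w_0}^\perp)\big),\\
\Gamma_3&=\delta',(w_0^\perp;z_{w_0}^\perp).
\end{align*}
Here the two literals $z^\perp$ are omitted in \eqref{s:V}, and the formulas
mentioning $w_0$ are omitted in \eqref{s:M}. We finish each case separately.
\begin{itemize}
\item In \eqref{s:M}, $\gamma$ is $c_{u_0e},c_{u_0f}$. So
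$\Gamma_2\red\varnothing$, while $\Gamma_3$ is empty. The right rules give
$\Gamma_1\vdash H_{u_0}\otimes(z_{u_0}^\perp\seq u_0^\perp)$, and this formula
is $M_{u_0}^\perp$.
\item In \eqref{s:V}, $\gamma$ is $c_{u_0f}$ and $\gamma'$ is $c_{w_0g}$. So
$\Gamma_2\red x_e,(c_{u_0e}^\perp;c_{w_0e}^\perp)\red V_e^\perp$. Also
$\Gamma_1\red\varnothing$ and $\Gamma_3\red\varnothing$.
\item In \eqref{s:K}, we get in the same way
$\Gamma_2\red V_e,(c_{u_0e}^\perp;c_{w_0e}^\perp)\red x_e^\perp$. Moreover
$\Gamma_1\red h_{u_0f},H_{u_0}^\perp\red h_{u_0e}^\perp$, and symmetrically
$\Gamma_3\red h_{w_0e}^\perp$. Two instances of $\seq_R$ give $K_e^\perp$.
\qedhere
\end{itemize}
\end{proof}

\section{A Hierarchy of Logics Beyond BV}\label{sec:hier}

In this section we combine the previous results to answer the question from
\cite{NS}.

\begin{definition}
For $S\subseteq\{3,4,\dots\}$, let $\B_S$ be the set of posets which contain no
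$m$-drum with $m\notin S$. We write $\Lg_S$ for $\Lg(\B_S)$.
\end{definition}

\begin{theorem}\label{thm:main}
Each $\Lg_S$ is a logic in the language of $\BV$ which lies between $\BV$ and
$\Pom$, is conservative over $\MLLx$, and has a sequent calculus with
cut-elimination. Moreover, $F_n\in\Lg_S$ iff $n\in S$. Consequently
\[
\Lg_S\subseteq\Lg_{S'}\quad\text{iff}\quad S\subseteq S',
\]
and there are continuum many logics satisfying \textup{(i)--(iii)}.
\end{theorem}
\begin{proof}
The first sentence is given by Theorem~\ref{thm:cut},
Proposition~\ref{prop:logic} and Theorem~\ref{thm:between}. If $n\in S$, then
$P_n,Q\in\B_S$ by Lemma~\ref{lem:drum}, so $F_n\in\Lg_S$ by
Lemma~\ref{lem:upper}. If $n\notin S$, then $F_n\notin\Lg_S$ by
Lemma~\ref{lem:lower}. Finally, $S\subseteq S'$ implies
$\B_S\subseteq\B_{S'}$, and hence $\Lg_S\subseteq\Lg_{S'}$.
\end{proof}

An infinite hierarchy already arises with finitely many connectives at each
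level.

\begin{corollary}
The logics $\Lg(\{Q,P_n\})$ with $n\geq3$ are pairwise incomparable, and
\[
\BV\subsetneq\Lg(\{Q,P_3\})\subsetneq\Lg(\{Q,P_3,P_4\})
\subsetneq\cdots\subsetneq\Pom .
\]
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:drum}, \ref{lem:lower} and~\ref{lem:upper}, each of these
bases proves $F_n$ iff $P_n$ is one of its members. By Lemma~\ref{lem:lower} and
Proposition~\ref{prop:BV}, no $F_n$ is in $\BV$.
\end{proof}

We turn to complexity. We write $k\EXP$ for the class of problems decidable in
time bounded by a $k$-fold exponential of a polynomial.

\begin{lemma}\label{lem:dec}
Given the elements of $S$ up to $N$, membership in $\Lg_S$ of a formula of size
$N$ is decidable in time $2^{O(N^2)}$.
\end{lemma}
\begin{proof}
In a proof of $\varnothing\vdash\phi$, each succedent is a subformula occurrence
of $\phi$. Each antecedent is labeled by negations of pairwise disjoint
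subformula occurrences. This leaves $2^{O(N^2)}$ candidate sequents.

By Lemmas~\ref{lem:prime} and~\ref{lem:drum} we have $\cl{\B_S}=\B_S$. So we can
test whether a candidate is a sequent by an exhaustive search for forbidden
drums, which have at most $N$ points. We then compute the least set of these
sequents closed under the rules.
\end{proof}

\begin{theorem}
Every Turing degree is the degree of some $\Lg_S$. Moreover, there is a chain
$\Lg_{S_1}\subsetneq\Lg_{S_2}\subsetneq\cdots$ in which $\Lg_{S_k}$ belongs to
$(k{+}1)\EXP$ but not to $k\EXP$.
\end{theorem}
\begin{proof}
The map $n\mapsto F_n$ is computable in time polynomial in $n$, and it reduces
$S$ to $\Lg_S$. Together with Lemma~\ref{lem:dec}, this shows that $S$ and
$\Lg_S$ have the same Turing degree.

By the time hierarchy theorem and padding, for each $j\geq1$ there is a set
$R_j$ of positive integers which, in unary notation, is in $(j{+}1)\EXP$ but not
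in $j\EXP$. Let
\[
S_k=\{2^j(2m+1)\mid 1\le j\le k,\ m\in R_j\}.
\]
These sets increase strictly with $k$. In unary notation, $S_k$ is in
$(k{+}1)\EXP$, and $R_k$ reduces to it in polynomial time. The upper bound for
$\Lg_{S_k}$ now follows from Lemma~\ref{lem:dec}, and the lower bound from the
reduction $n\mapsto F_n$.
\end{proof}

The chain also increases in terms of proof size. No polynomial-time checkable
proof system for $\Lg_{S_k}$ has proofs bounded by a $(k{-}1)$-fold exponential
of a polynomial, since exhaustive search would then place the logic in $k\EXP$.

\section{Conclusion and Future Works}\label{sec:conc}

We have associated a sequent calculus with cut-elimination to every set of
partial orders used as connectives. The empty set gives $\BV$, and every set
gives a sublogic of pomset logic. Although the new connectives never occur in
formulas, they affect which formulas are provable. This yields continuum many
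logics with the three properties considered in \cite{NS}, including a hierarchy
of increasing complexity.

\subsection{Future Works}

\noindent\textbf{Complexity for finite bases.}
Our complexity separations use infinite bases whose membership problem is itself
hard. For a finite base, the logic is $\mathbf{NP}$-hard because it is
conservative over $\MLLx$, and the search in Lemma~\ref{lem:dec} decides it in
exponential time. We have not determined its exact complexity.

\medskip
\noindent\textbf{Which connectives can be detected?}
The formulas $F_n$ detect drums, which are orders of height three. We do not know
whether $\Lg(\B)$ always determines the class $\cl\B$.

\end{document}
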